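\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{\mathbb{B}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Scalar field equations with arbitrarily slow decay]{Infinitely many positive solutions of scalar field equations on the hyperbolic space: arbitrarily slow decay without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganguly, Gupta and Sreenadh, following Bahri and Li, found a positive solution of
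$$-\Delta_{\bn}u-\la u=a(x)u^p,\qquad u\in H^1(\bn),$$
when $a\to1$ at infinity and $1-a$ has an exponentially decaying upper bound.

In this article we treat coefficients that decay arbitrarily slowly, and we answer the hyperbolic form of a multiplicity question of Wei and Yan. Let $n\ge3$, $1<p<\frac{n+2}{n-2}$ and $\la<0$, and suppose that $1-a$ lies between two bounded shifts of a decreasing radial profile $w\to0$. We prove that there are infinitely many positive solutions whenever $w(r)\ne O(e^{-2cr})$, where $c$ is the decay rate of the hyperbolic bubble. No symmetry, smallness or smoothness of $a$ is needed. If $w$ is subexponential, the leading term of $1-a$ may also depend on the direction.

For slow decay, the solutions consist of many bubbles that fill a thin shell around an empty cavity. The cavity survives because a bubble on its wall can be traded for exponentially many bubbles farther out.
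\end{abstract}

\maketitle

\section{Introduction}

This article concerns the positive solutions of
\begin{equation}\label{eq}
-\Delta_{\bn}u-\la u=a(x)u^p,\qquad u\in H^1(\bn),
\end{equation}
on the hyperbolic space $\bn$, when $a$ approaches its limit slowly and from below. We write $x=(\rho,\xi)$ in polar coordinates, with $\rho=d(x,0)$ and $\xi\in\mathbb S^{n-1}$. We always assume
$$n\ge3,\quad 1<p<\tfrac{n+2}{n-2},\quad \la<\tfrac{(n-1)^2}{4},\quad a\in L^\infty,\quad \operatorname{ess\,inf}a>0,\quad a\to1\ \text{ as }\rho\to\infty .$$

\subsection{Hyperbolic bubbles}
For $a\equiv1$, Mancini and Sandeep \cite{MS} showed that the positive solutions of \eqref{eq} are the translates $\U_z$, $z\in\bn$, of one radial function $\U$. These \emph{bubbles} decay like $e^{-c\,d(\cdot,z)}$, where
$$c=\tfrac12\big(n-1+\sqrt{(n-1)^2-4\la}\,\big).$$
If $a\le1$ and $a\not\equiv1$, a bubble lowers its energy by escaping to infinity. There is then no ground state, and solutions must be sought at higher levels.

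\subsection{The Euclidean problem}
Bahri and Li \cite{BLi} and Bahri and Lions \cite{BLions} solved the corresponding equation in $\R^n$ under an exponential bound on $(1-a)_+$. Two questions have guided the later work.
\begin{itemize}
\item[(Q1)] Does a positive solution exist when the coefficient converges arbitrarily slowly?
\item[(Q2)] Does slow convergence produce infinitely many positive solutions, without any symmetry?
\end{itemize}
Wei and Yan \cite{WY} found infinitely many positive solutions of $-\Delta u+Vu=u^p$ for radial potentials $V=V_\infty+A|x|^{-m}+O(|x|^{-m-\sigma})$ with $A>0$ and $m>1$. They conjectured that the symmetry is unnecessary. This was proved in the plane for large $m,\sigma$ by del Pino, Wei and Yao \cite{DWY}, and recently for $m+\sigma\ge1$ in \cite{New}. Other slowly decaying potentials were treated by Cerami, Passaseo and Solimini \cite{CPS} and Ao and Wei \cite{AW} when $V-V_\infty$ is small. Molle and Passaseo \cite{MP} removed the smallness when the oscillation of $V$ on large spheres is exponentially small. To our knowledge (Q1) is open in general.

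\subsection{Known results in the hyperbolic space}
Ganguly, Gupta and Sreenadh \cite{GGS} carried the method of Bahri and Li over to $\bn$. They obtained one positive solution of \eqref{eq} under a bound $1-a\le Ce^{-\delta\rho}$. We know of no result on $\bn$ for general nonsymmetric $a<1$ that goes beyond exponential decay, and of none that gives infinitely many positive solutions.

\subsection{Main results of the article}

\begin{definition}
Let $w:[0,\infty)\to(0,\infty)$ be nonincreasing with $w(r)\to0$ as $r\to\infty$. Let $f$ be a positive Lipschitz function on $\mathbb S^{n-1}$. We say that $a$ has \emph{profile $w$ and shape $f$} if, for some constant $C_*$ and outside a compact set,
\begin{equation}\label{profile}
w\big(f(\xi)\rho+C_*\big)\le 1-a(x)\le w\big(f(\xi)\rho-C_*\big).
\end{equation}
\end{definition}

The profile need not be continuous and may tend to zero as slowly as we please. For $f\equiv1$, the condition says that the level sets of $a$ stay at bounded distance from spheres.

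\begin{theorem}\label{T1}
Let $\la<0$, and let $a$ have profile $w$ and shape $f\equiv1$.
\begin{itemize}
\item[(a)] If $\limsup_{r\to\infty}e^{2cr}w(r)=\infty$, then \eqref{eq} has infinitely many positive solutions.
\item[(b)] If $\limsup_{r\to\infty}e^{\beta r}w(r)=\infty$ for some $0<\beta<\frac{n-1}2$, then \eqref{eq} has positive solutions of arbitrarily large energy.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $\la<0$, and let $a$ have profile $w$ and an arbitrary shape $f$. If
$$\limsup_{r\to\infty}e^{r/(4\max f)}\,w(r)=\infty,$$
then \eqref{eq} has positive solutions of arbitrarily large energy.
\end{theorem}

\begin{corollary}
Let $\la<0$. Equation \eqref{eq} has infinitely many positive solutions if, near infinity, either
\begin{itemize}
\item[(i)] $C^{-1}e^{-\alpha\rho}\le1-a\le Ce^{-\alpha\rho}$ for some $\alpha\in(0,2c)$, or
\item[(ii)] $1-a=g(\xi)\rho^{-m}+O(\rho^{-m-1})$ for some $m>0$ and some positive Lipschitz function $g$.
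\end{itemize}
\end{corollary}

For (i) take $w=e^{-\alpha r}$ and $f\equiv1$. For (ii) take $w=(1+r)^{-m}$ and $f=g^{-1/m}$. The rates in Theorem \ref{T1}(a) that are not covered by (b) follow from the next result, which needs no profile and allows every $\la$.

\begin{theorem}\label{T3}
Suppose that $0\le1-a\le Ce^{-\beta\rho}$ outside a compact set, for some $\beta>\beta_0:=\frac{(p+1)c}{(p+1)c+1}$, and that
$$\limsup_{r\to\infty}\ e^{2cr}\operatorname*{ess\,inf}_{r\le\rho\le r+1}(1-a)=\infty .$$
Then \eqref{eq} has infinitely many positive solutions.
\end{theorem}

\begin{remark}
Theorems \ref{T1} and \ref{T2} answer (Q1) and (Q2) on $\bn$ within the class \eqref{profile}. We do not treat every $a\to1$, nor slow decay with $\la\ge0$. The quantity $e^{-2cr}$ is the interaction of two antipodal bubbles at distance $r$ from the origin. We do not prove that multiplicity fails below this threshold.
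\end{remark}

\subsection{Main hurdles, novelty and strategy of the proof}
\begin{itemize}
\item A natural approach is to locate a min-max level just above $k$ times the energy of a bubble. For slow decay this breaks down, since the total effect of $a$ on a ring of $k$ bubbles exceeds the energy of one bubble.

\item We instead maximize a reduced energy over the positions and the number of the bubbles. Maximization over positions is the method of \cite{LNW,CPS,AW}, and the estimate for adding one bubble follows an idea of \cite{AW}. A maximizer pushes bubbles towards the region where $1-a$ is large and the reduction is invalid. This is the reason for the smallness assumption in \cite{CPS,AW}.

\item We confine the bubbles to a shell and show that a maximizer does not touch its inner wall. This is the main new point. A bubble on that wall would see all the others inside a fixed cone. (A related fact, for an endpoint of a diameter of the configuration, is \cite[Lemma 8.2]{BGKM2}.) The opposite cone is then empty, and by exponential volume growth it has room for so many new bubbles that the exchange raises the reduced energy.

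\item Theorem \ref{T3} is a min-max argument in the tradition of Bahri and Coron \cite{BC}. Its Euclidean counterpart is the result of \cite{New}. The upper bound is a variant of a H\"older argument of Bahri and Brezis \cite{BB}, and the dual cycle is the classical binary-tree cycle in configuration spaces \cite{Fu,Va}.
\end{itemize}

Sections 2 and 3 collect preliminaries. Section 4 derives Theorems \ref{T1} and \ref{T2} from Theorem \ref{T3} and from an existence criterion, Proposition \ref{shell}. The criterion is proved in Sections 5--7, and Theorem \ref{T3} in Section 8.

\subsection{Notations}
Integrals are over $\bn$ with respect to the hyperbolic volume, and $\|\cdot\|_q$ is the $L^q$ norm. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the fixed data, and $X\approx Y$ if $X\lesssim Y\lesssim X$. The angle at $y$ of the geodesic triangle $xyz$ is $\angle xyz$.

\section{Basics on the hyperbolic space}

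The hyperbolic law of cosines gives, for $\theta>0$,
\begin{gather}
\angle xyz\ge\theta\quad\Longrightarrow\quad d(x,z)\ge d(x,y)+d(y,z)-C_\theta,\label{obtuse}\\
d(x,y)=d(z,y)=r\quad\Longrightarrow\quad \sinh\tfrac{d(x,z)}2=\sinh r\,\sin\tfrac{\angle xyz}2.\label{chord}
\end{gather}
Put $L=-\Delta_{\bn}-\la$ and $\langle u,v\rangle=\int(\nabla u\cdot\nabla v-\la uv)$. The associated norm $\|\cdot\|$ is equivalent to the $H^1$ norm. For a bounded function $b\ge0$ let
$$I_b(u)=\tfrac12\|u\|^2-\tfrac1{p+1}\int bu_+^{p+1},\qquad m_0=I_1(\U)=\tfrac{p-1}{2(p+1)}\int\U^{p+1}.$$
We use the following known facts.
\begin{itemize}
\item[(F1)] $\U$ is strictly decreasing \cite{MS}, $\U\approx e^{-c\rho}$ and $|\nabla\U|\lesssim\U$ (see \cite[Section 4]{BGKM2}). The last two bounds also follow from the radial equation, a linear ODE whose coefficients converge exponentially.

\item[(F2)] The kernel of $L-p\,\U_z^{p-1}$ in $H^1$ is spanned by the $n$ components of $\nabla_z\U_z$ \cite{GS}. There is $\Theta>p$ such that $\Theta\int\U_z^{p-1}\phi^2\le\|\phi\|^2$ whenever $\phi$ is $\langle\cdot,\cdot\rangle$-orthogonal to $\U_z$ and $\nabla_z\U_z$ \cite[Proposition 3.1]{BGKM1}.

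\item[(F3)] The level of a Palais--Smale sequence for $I_a$ has the form $I_a(u)+lm_0$, where $l\ge0$ is an integer and $u$ is zero or a positive solution of \eqref{eq}. Indeed, the negative parts of such a sequence tend to zero, so this follows from \cite[Proposition 3.1]{GGS} and the uniqueness of $\U$.

\item[(F4)] If $\la<0$, then $c>n-1$, and the Green function $G$ of $L$ satisfies $G(x,y)\gtrsim e^{-cd(x,y)}$ and $\int G(x,\cdot)=1/|\la|$. We write $G*g=\int G(\cdot,y)g(y)\,dy$. This operator is bounded on every $L^q$.
\end{itemize}

\section{Interaction of bubbles}

The first estimate is the upper bound in \cite[Lemma 4.1]{BGKM2}. We include a short proof.

\begin{lemma}\label{two}
If $A>B\ge0$ and $A+B>n-1$, then $\int e^{-Ad(x,y)-Bd(x,z)}dx\lesssim_{A,B}e^{-Bd(y,z)}$.
\end{lemma}

\begin{proof}
Let $r$ be the distance from $x$ to the geodesic through $y$ and $z$. Let $\tau$ be the arclength coordinate of its foot, with $\tau=0$ at $y$ and $\tau=d:=d(y,z)$ at $z$. By \eqref{obtuse}, $d(x,y)\ge r+|\tau|-C$ and $d(x,z)\ge r+|\tau-d|-C$. The volume density is $\lesssim e^{(n-1)r}$. Hence the integral is $\lesssim\int_\R e^{-A|\tau|-B|\tau-d|}d\tau\lesssim e^{-Bd}$.
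\end{proof}

If the points of a set $Z$ are at mutual distance at least $2$, the unit balls around them are disjoint. Comparison with an integral gives, for $\gamma>n-1$ and $r\ge0$,
\begin{equation}\label{many}
\sum_{z\in Z,\ d(x,z)\ge r}e^{-\gamma d(x,z)}\lesssim_\gamma e^{-(\gamma-n+1)r}.
\end{equation}
Finally, let $N(x,y)=(x+y)^p-x^p-y^p$. For $x,y\ge0$ in a bounded range,
\begin{equation}\label{N}
0\le N\lesssim\min\{x,y\}\max\{x,y\}^{p-1},\qquad N^2\lesssim\min\{x,y\}^{\min\{1,p-1\}}\,(x^py+xy^p).
\end{equation}

\section{Proof of the main theorems}

The following criterion is proved in Section 7. The function $s$ measures the depth below a level set of the coefficient.

\begin{proposition}\label{shell}
Let $\la<0$, $0<\beta<\frac{n-1}2$ and $C_0\ge1$. Let $\eps>0$ and $\ell=\frac1c\log\frac1\eps$. Suppose that a continuous function $s:\bn\to\R$ and a measurable function $b=1-h$, with $0\le b\le C_0$, satisfy:
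\begin{itemize}
\item[(S1)] $|s(x)-s(y)|\le d(x,y)+1$ for all $x,y$; $s(0)>\ell$; and $\{s\ge-\ell\}$ is compact.
\item[(S2)] If $|s(y)|\le\ell$, $s(z)\ge-\ell$ and $\angle0yz\ge\frac\pi4$, then $s(z)\le s(y)-d(y,z)+C_0$.
\item[(S3)] $|h|\le C_0\eps e^{\beta|s|}$ everywhere, $h\ge\eps$ on $\{C_0\le s\le\ell\}$, and $h\le0$ on $\{s\le-C_0\}$.
\end{itemize}
If $\eps<\eps_0(n,p,\la,\beta,C_0)$, then $Lu=bu^p$ has a positive solution $u\in H^1(\bn)$. Moreover $I_b(u)\to\infty$ as $\eps\to0$, uniformly in $s$ and $b$.
\end{proposition}

To apply it, we need levels near which the profile is not too irregular.

\begin{lemma}\label{level}
Let $\beta>0$ and $\limsup e^{\beta r}w(r)=\infty$. Put $\delta_i=w(i)-w(i+1)$. There are arbitrarily large integers $j$ such that $\delta_j\ge e^{-\beta j}$ and $\delta_i\le\delta_je^{\beta|i-j|}$ for all $i\ge0$.
\end{lemma}

\begin{proof}
The sequence $\delta_ie^{\beta i}$ is unbounded, since otherwise $w(i)=\sum_{l\ge i}\delta_l\lesssim e^{-\beta i}$. So there are arbitrarily large $i_0$ at which it is at least $1$ and at least as large as all its earlier terms. Since $\delta_i\to0$, we can choose $j\ge i_0$ that maximizes $\delta_j$ among the indices $\ge i_0$. Then $\delta_j\ge\delta_{i_0}\ge e^{-\beta j}$, and $\delta_i\le\delta_j$ for $i\ge i_0$. For $i<i_0$ we have $\delta_i\le\delta_{i_0}e^{\beta(i_0-i)}\le\delta_je^{\beta(j-i)}$.
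\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}(b) and \ref{T2}]
In Theorem \ref{T2} put $F=\max f$ and $\beta=1/(4F)$. Take a large $j$ from Lemma \ref{level}, and set
$$\eps=\delta_j,\qquad b=\frac a{1-w(j+1)},\qquad h=1-b=\frac{1-a-w(j+1)}{1-w(j+1)},\qquad q(x)=f(\xi)\rho .$$
If $Lu=bu^p$, then $(1-w(j+1))^{-1/(p-1)}u$ solves \eqref{eq}. As $\eps\to0$ when $j\to\infty$, it suffices to verify (S1)--(S3) with constants independent of $j$.

Summing the increments gives $|w(r)-w(j+1)|\lesssim\eps e^{\beta|r-j|}$ for $r\ge0$. Together with \eqref{profile}, and with $\eps e^{\beta j}\ge1$ on the exceptional compact set, this yields
\begin{equation}\label{hb}
|h|\lesssim\min\{1,\eps e^{\beta|q-j|}\}\quad\text{on }\bn.
\end{equation}
Outside that compact set,
\begin{equation}\label{hs}
h\ge\eps\ \text{ if }q\le j-C_*,\qquad h\le0\ \text{ if }q\ge j+1+C_*.
\end{equation}

\emph{Case 1: $f\equiv1$.} Take $s=j-\rho$. Since $\ell\le\beta j/c<j/2$, (S1) holds and $\{s\le\ell\}$ misses the exceptional set. Condition (S2) is \eqref{obtuse}, and (S3) follows from \eqref{hb} and \eqref{hs}.

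\emph{Case 2: general $f$.} Put $R(\xi)=j/f(\xi)$ and $\Lambda=2\log\frac1\eps$. Then $\ell<\Lambda\le j/(2F)=\frac12\min R$. Let $s$ be the function $R(\xi)-\rho$ truncated to $[-\Lambda,\Lambda]$.

Where $s<\Lambda$ we have $\rho\ge j/(2F)$, and the Lipschitz constant of $R$ is $O(j)$. Hence $|\nabla s|\le1+O(je^{-j/(2F)})$ almost everywhere. Since $|s|\le\Lambda\lesssim j$, (S1) follows.

Let $y,z$ be as in (S2). By \eqref{obtuse}, $\rho(z)\ge\rho(y)+d(y,z)-C$. The law of sines then gives $\sin\angle y0z\lesssim e^{-\rho(y)}$. The same holds for every point of the segment $[y,z]$ in place of $z$, so $\angle y0z\lesssim e^{-\rho(y)}$ by continuity. Thus the values of $R$ in the directions of $y$ and $z$ differ by at most $1$, and (S2) follows.

Finally, $|q-j|\le F|s|$ where $|s|<\Lambda$, and $\eps e^{\Lambda/2}=1$. So \eqref{hb} and \eqref{hs} give (S3) with the exponent $\frac12<\frac{n-1}2$.
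\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Fix $\beta\in(\beta_0,1)$. If $e^{\beta r}w(r)$ is unbounded, part (b) applies, because $1\le\frac{n-1}2$. Otherwise $0\le1-a\lesssim e^{-\beta\rho}$ near infinity, and $1-a\ge w(r+1+C_*)$ on $\{r\le\rho\le r+1\}$. Then Theorem \ref{T3} applies.
\end{proof}

\section{Reduction with any number of bubbles}

In Sections 5--7 we are in the setting of Proposition \ref{shell}, and $I=I_b$. Note that $c>n-1>2\beta$ and $\eps=e^{-c\ell}$. Fix $\eta\in(0,\frac14)$ so small that $c'=c/(1+\eta)$ satisfies
\begin{equation}\label{eta}
c'>n-1,\qquad (n-1)(\tfrac12-2\eta)>\beta,\qquad (1-\eta)c'+\tfrac12(c'-n+1)>c,
\end{equation}
and put $t=(1-\eta)\ell$. A finite set $Z$, possibly empty, is \emph{admissible} if it lies in the shell $\{|s|\le t\}$ and its points are at mutual distance at least $D$.

In Sections 5 and 6, $D$ is large and $\eps$ is small. The symbol $o(1)$ denotes a quantity that tends to zero as $D\to\infty$ and $\eps\to0$, uniformly in $Z,s,b$. Implicit constants are independent of $D,\eps,Z,s,b$.

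Let $\sigma=\sigma_Z=\sum_{z\in Z}\U_z$. By \eqref{many}, $\sigma\lesssim e^{-(c-n+1)d(\cdot,Z)}$, and $\sigma=\U_z+o(1)$ at the points whose nearest centre is $z$. Within distance $r$ of $Z$ we have $|h|\lesssim\eps e^{\beta(\ell+r)}\le\eps^{1/2}e^{\beta r}$. Therefore
\begin{equation}\label{approx}
\Big\|\sigma^p-\sum\U_z^p\Big\|_\infty+\|h\sigma^{p-1}\|_\infty=o(1).
\end{equation}

Let $\psi_z(x)=\chi(d(x,z))\exp_z^{-1}x\in T_z\bn$, where $0\le\chi\in C_c^\infty(0,1)$ is normalized by $\int\psi_z\otimes\psi_z=\mathrm{Id}$. Then $\int\U_z\psi_z=0$. By (F1), $\int\psi_z\otimes\nabla_z\U_z$ is a nonzero multiple of the identity. Put
$$X_Z=\Big\{\phi\in H^1:\int\phi\,\psi_z=0\text{ for all }z\in Z\Big\},\qquad \Pi_Z\phi=\phi-\sum_{z\in Z}\psi_z\cdot\int\phi\,\psi_z\ \in X_Z .$$

\begin{lemma}\label{linear}
There is $\delta_1>0$ with the following property. If $\|V-p\sigma^{p-1}\|_\infty\le\delta_1$ and $g\in L^2\cap L^\infty$, there are unique $\phi\in X_Z$ and $\nu_z\in T_z\bn$ with $L\phi-V\phi=g+\sum\nu_z\cdot\psi_z$. They satisfy
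$$\|\phi\|_\infty+\max|\nu_z|\lesssim\|g\|_\infty,\qquad \|\phi\|_2\lesssim\|g\|_2 .$$
\end{lemma}

\begin{proof}
By a Neumann series it suffices to treat $V=p\sigma^{p-1}$. Solutions are bounded by elliptic regularity, and they satisfy
\begin{equation}\label{int}
\phi=G*\Big(p\sigma^{p-1}\phi+g+\sum\nu_z\cdot\psi_z\Big).
\end{equation}
Suppose that the first estimate fails. Then there is a sequence with $D\to\infty$, $\|g\|_\infty\to0$ and $\|\phi\|_\infty+\max|\nu_z|=1$. Choose any $z\in Z$ along the sequence and translate it to the origin. By \eqref{int} and (F4), a subsequence converges locally uniformly to a bounded solution of
$$\phi_*=G*(p\,\U^{p-1}\phi_*+\nu_*\cdot\psi_0),\qquad\int\phi_*\psi_0=0.$$
Since $\U^{p-1}\in L^q$ for all large $q$, finitely many applications of H\"older's inequality give $\phi_*\in L^2$, and hence $\phi_*\in H^1$. Testing with $\nabla_z\U_z|_{z=0}$ gives $\nu_*=0$. Then (F2) and the constraint give $\phi_*=0$.

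The choice of $z$ was arbitrary. So $\max|\nu_z|\to0$, and $\phi\to0$ uniformly within any fixed distance of $Z$. Hence $\|\sigma^{p-1}\phi\|_\infty\to0$, and \eqref{int} gives $\|\phi\|_\infty\to0$. This is a contradiction.

Existence now follows from the Fredholm alternative on $X_Z$. The solution operator $T:g\mapsto\phi$ is symmetric in $L^2$. Its $L^\infty$ bound therefore gives the same $L^1$ bound by duality, and the same $L^2$ bound by the Riesz--Thorin theorem.
\end{proof}

\begin{lemma}\label{reduction}
For every admissible $Z$ there are $u_Z\in X_Z$ and $\nu_z\in T_z\bn$ such that
\begin{equation}\label{uZ}
Lu_Z=b(u_Z)_+^p+\sum\nu_z\cdot\psi_z,\qquad\|u_Z-\sigma\|_\infty+\max|\nu_z|=o(1).
\end{equation}
The function $\E(Z)=I(u_Z)$ is $C^1$ in the points of $Z$. At an interior critical point of $\E$, all $\nu_z$ vanish.
\end{lemma}

\begin{proof}
We have $\Pi_Z\sigma-\sigma=o(1)$ in $C^2$. Consider the map
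$$\phi\longmapsto T\big[b(\Pi_Z\sigma+\phi)_+^p-L\Pi_Z\sigma-p\sigma^{p-1}\phi\big]$$
on $\{\phi\in L^2\cap L^\infty:\|\phi\|_\infty\le\delta\}$, with $\delta$ small and fixed. By \eqref{approx} and Lemma \ref{linear}, it is a contraction in both the $L^2$ and the $L^\infty$ norm, and its value at $0$ is $o(1)$ in $L^\infty$. Its fixed point $\phi$ gives $u_Z=\Pi_Z\sigma+\phi$. By Lemma \ref{linear}, the implicit function theorem and the uniqueness of the fixed point, $u_Z$ is $C^1$ in $Z$.

Differentiate $\E$ and the constraints with respect to one point $z$, using a local frame. This gives $\nabla_z\E=-\nu_z\cdot\int u_Z\nabla_z\psi_z$. The matrix $\int u_Z\nabla_z\psi_z=-\int\psi_z\otimes\nabla_z\U_z+o(1)$ is invertible, and the last assertion follows.
\end{proof}

We measure the interaction of a new bubble at $y$ with $u_Z$ by
$$P_Z(y)=\int\U_y^p\,u_Z=\langle\U_y,u_Z\rangle .$$

\begin{lemma}\label{point}
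If $Z\ne\emptyset$, then $u_Z>0$, and for every $y\in\bn$,
$$\sum_{z\in Z}e^{-cd(y,z)}\lesssim P_Z(y)\lesssim\inf_{B(y,1)}u_Z\lesssim\sum_{z\in Z}e^{-c'd(y,z)}.$$
\end{lemma}

\begin{proof}
By \eqref{uZ}, $Lu_Z\gtrsim1$ on each ball $B(z,1)$ and $Lu_Z\ge0$ elsewhere. So $u_Z=G*Lu_Z>0$. The first two inequalities follow from $P_Z(y)=\int\U_y\,Lu_Z$, since $e^{-cd(\cdot,y)}\approx\U_y\lesssim G(\cdot,y')$ for $y'\in B(y,1)$.

For the third, let $\mu=c'(c'-n+1)$, so that $0<\mu<|\la|$. Outside the balls $B(z,r_1)$, with $r_1$ large and fixed, we have $bu_Z^{p-1}\le|\la|-\mu$. There $(-\Delta_{\bn}+\mu)u_Z\le0$, while $(-\Delta_{\bn}+\mu)e^{-c'd(\cdot,z)}\ge0$. On these balls $u_Z\lesssim1$. The weak maximum principle gives $u_Z\lesssim\sum e^{-c'd(\cdot,z)}$.
\end{proof}

\section{The energy of one more bubble}

Put $H(y)=\frac1{p+1}\int h\,\U_y^{p+1}$, so that $I(\U_y)=m_0+H(y)$. In the next lemma the error does not depend on the number of bubbles already present.

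\begin{lemma}\label{insert}
If $y\notin Z$ and $Z\cup\{y\}$ is admissible, then
$$\E(Z\cup\{y\})-\E(Z)=m_0+H(y)-Q+O\big(\eps^2e^{2\beta|s(y)|}\big),\qquad\text{where }\ Q\approx P_Z(y).$$
\end{lemma}

\begin{proof}
Write $u=u_Z$, $v=u_{Z\cup\{y\}}$, $U=\U_y$ and $P=P_Z(y)$. We have $u=o(1)$ on $B(y,D/2)$. Hence $P=o(1)$ by Lemma \ref{point}, and $\sup\min\{u,U\}=o(1)$.

\emph{Step 1: the energy of $u+U$.} Test \eqref{uZ} with $U$. By Lemma \ref{point} the multipliers contribute $o(1)P$, so
\begin{equation}\label{sym}
\int bu^pU=(1+o(1))P.
\end{equation}
Expanding $I(u+U)$ and using \eqref{sym}, we get
$$I(u+U)=\E(Z)+m_0+H(y)-\int bB+o(1)P,\qquad B=\int_0^UN(u,\tau)\,d\tau\ge0 .$$
By \eqref{N}, $B\lesssim u^pU+uU^p$, and so $\int bB\lesssim P$. On $B(y,1)$ we have $b\ge\frac12$, $U\approx1$ and $u=o(1)$, hence $B\gtrsim u$. Lemma \ref{point} then gives $\int bB\gtrsim P$.

\emph{Step 2: restoring the constraints.} Let $\tilde v=\Pi_{Z\cup\{y\}}(u+U)=u+U-e$. The coefficients of $e$ are $\int U\psi_z$ for $z\in Z$, and $\int u\psi_y$. By Lemma \ref{point}, their moduli have sum $\lesssim P$. Thus $\|e\|_{W^{2,1}}+\|e\|_{W^{2,2}}+\|e\|_{C^2}\lesssim P$. Moreover
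$$I'(u+U)=\sum_{z\in Z}\nu_z\cdot\psi_z+hU^p-bN(u,U),$$
where $\nu_z$ are the multipliers of $u$, and this is $o(1)$ in $L^\infty$. It follows that $I(\tilde v)=I(u+U)+o(1)P$, and that
$$I'(\tilde v)=\sum_{z\in Z}\nu_z\cdot\psi_z+g,\qquad g=hU^p-bN(u,U)+O(|Le|+|e|).$$
By (S1) and (S3), $\|hU^p\|_2^2\lesssim\eps^2e^{2\beta|s(y)|}$. By \eqref{N} and \eqref{sym}, $\|bN(u,U)\|_2^2=o(1)P$. Hence
$$\|g\|_2^2\lesssim\eps^2e^{2\beta|s(y)|}+o(1)P .$$

\emph{Step 3: comparison with $v$.} The difference $\phi=\tilde v-v$ lies in $X_{Z\cup\{y\}}$. It solves $L\phi-V\phi=g$ up to multipliers, where $V=p\sigma_{Z\cup\{y\}}^{p-1}+o(1)$ in $L^\infty$. Lemma \ref{linear} gives $\|\phi\|_2\lesssim\|g\|_2$. For $0\le\tau\le1$ we have, pointwise,
$$I'(v+\tau\phi)=(1-\tau)I'(v)+\tau I'(\tilde v)+O(|\phi|).$$
Multiply by $\phi$ and integrate in $x$ and $\tau$. The multipliers drop out, and
$$|I(\tilde v)-I(v)|\lesssim\|g\|_2\|\phi\|_2+\|\phi\|_2^2\lesssim\|g\|_2^2 .$$
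All the terms $o(1)P$ are absorbed by $\int bB\approx P$.
\end{proof}

\begin{lemma}\label{H}
We have $H(y)\le C\eps e^{\beta s(y)}$ for all $y$. There are constants $\kappa,s_1>0$ such that $H(y)\ge4\kappa\eps$ whenever $s_1\le s(y)\le\ell/2$.
\end{lemma}

\begin{proof}
By (S3), $h_+\lesssim\eps e^{\beta s}$, and the first claim follows from (S1). For the second, (S1) and (S3) give $h\ge\eps$ on the ball $B(y,s(y)-C_0-1)$. This ball contributes at least a fixed multiple of $\eps$ to $H(y)$. Outside it we use $|h|\lesssim\eps e^{\beta(s(y)+d(\cdot,y))}$, which gives a contribution $O(\eps e^{-((p+1)c-2\beta-n+1)s(y)})$. Since $(p+1)c>n-1+2\beta$, it suffices to take $s_1$ large.
\end{proof}

\section{A geometric lemma and the proof of Proposition \ref{shell}}

We now fix $D$. From here on $o(\cdot)$ refers to $\eps\to0$. Define
$$\Phi(Z)=\E(Z)-(m_0+2\kappa\eps)\,\#Z .$$
The shell is compact, so admissible sets have bounded cardinality, and $\Phi$ attains its maximum over all of them. The error in Lemma \ref{insert} is $O(\eps^{2-2\beta/c})=o(\eps)$. Hence, for some constant $C_1$, whenever $y\notin Z$ and $Z\cup\{y\}$ is admissible,
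\begin{align}
\Phi(Z\cup\{y\})-\Phi(Z)&\le C_1\eps e^{\beta s(y)}-\kappa\eps-C_1^{-1}P_Z(y),\label{up}\\
\Phi(Z\cup\{y\})-\Phi(Z)&\ge\kappa\eps-C_1P_Z(y)\qquad\text{if }s_1\le s(y)\le\ell/2.\label{down}
\end{align}

\subsection{A geometric lemma}

\begin{lemma}\label{geom}
Let $Z$ maximize $\Phi$. Then:
\begin{itemize}
\item[(i)] $s\ge-C$ on $Z$, and the points of $Z$ are at mutual distance at least $\ell/2-C$.
\item[(ii)] If $y_0\in Z$ and $s(y_0)=t$, then $\angle0y_0z<\frac\pi4$ for every other $z\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Removing a point $z$ cannot increase $\Phi$. So \eqref{up} gives
$$\kappa\eps+C_1^{-1}P_{Z\setminus\{z\}}(z)\le C_1\eps e^{\beta s(z)}.$$
Thus $s(z)\ge-C$. By Lemma \ref{point}, every other $z'\in Z$ satisfies
\begin{equation}\label{sep}
d(z,z')\ge\ell-\tfrac\beta c\,s(z)-C\ge\tfrac\ell2-C .
\end{equation}
This proves (i). If $\angle0y_0z\ge\frac\pi4$, then (S2) gives $d(y_0,z)\le t-s(z)+C_0$. Combined with \eqref{sep}, this yields $(1-\beta/c)\,s(z)\le-\eta\ell+C$. For small $\eps$ this contradicts (i).
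\end{proof}

The next lemma counts the room in the empty cone.

\begin{lemma}\label{room}
Let $s(y_0)=t$ and $r=t-s_1-1$. There are $m\gtrsim e^{(n-1)(1/2-2\eta)\ell}$ points $y_1,\dots,y_m$ such that, for each $i$,
$$d(y_0,y_i)=r,\qquad\angle0y_0y_i\ge\tfrac{3\pi}4,\qquad s_1\le s(y_i)\le\tfrac\ell2,\qquad\sum_{1\le l\ne i}e^{-c'd(y_i,y_l)}=o(\eps).$$
\end{lemma}

\begin{proof}
Let $\theta=e^{-(1/2-2\eta)\ell}$. Among the unit vectors at $y_0$ that make an angle at least $\frac{3\pi}4$ with the direction of $0$, choose $m\approx\theta^{1-n}$ with mutual angles $\theta_{il}\ge\theta$. Let $y_i$ be the points at distance $r$ in these directions. By (S1) and (S2), $s_1\le s(y_i)\le s_1+1+C_0$. By \eqref{chord}, and since $2c'>n-1$,
$$\sum_{l\ne i}e^{-c'd(y_i,y_l)}\lesssim e^{-2c'r}\sum_{l\ne i}\theta_{il}^{-2c'}\lesssim e^{-2c'r}\theta^{-2c'}\approx e^{-c'(1+2\eta)\ell}.$$
This is $o(\eps)$, because $c'(1+2\eta)>c$.
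\end{proof}

\subsection{The proof of Proposition \ref{shell}}
Let $Z$ maximize $\Phi$. Suppose that some $y_0\in Z$ has $s(y_0)=t$, and take $y_1,\dots,y_m$ from Lemma \ref{room}. By Lemma \ref{geom}(ii), $\angle zy_0y_i\ge\frac\pi2$ for all $z\in Z\setminus\{y_0\}$. Using \eqref{obtuse}, Lemma \ref{geom}(i), \eqref{many} and \eqref{eta} in turn, we obtain
$$\sum_{z\in Z\setminus\{y_0\}}e^{-c'd(y_i,z)}\lesssim e^{-c'r}\sum_{z\in Z\setminus\{y_0\}}e^{-c'd(y_0,z)}\lesssim e^{-(1-\eta)c'\ell-(c'-n+1)\ell/2}=o(\eps).$$

Remove $y_0$ from $Z$, and then add $y_1,\dots,y_m$ one at a time. By the last estimate and Lemma \ref{room}, all the resulting sets are admissible. By Lemma \ref{point}, $P=o(\eps)$ at each addition. So each addition raises $\Phi$ by at least $\kappa\eps/2$, by \eqref{down}. The removal lowers $\Phi$ by at most $C_1\eps e^{\beta\ell}$, by \eqref{up}. Since $me^{-\beta\ell}\to\infty$ by \eqref{eta}, the net change is positive. This contradicts maximality.

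Thus $s<t$ on $Z$. By Lemma \ref{geom}(i), we also have $s>-t$ on $Z$, and all mutual distances exceed $D$. So $Z$ is an interior maximum of $\E$, and $Lu_Z=b(u_Z)_+^p$ by Lemma \ref{reduction}.

It remains to count the bubbles. By (S1) there is a point $y_0$ with $s(y_0)=t$. Adding the corresponding points $y_1,\dots,y_m$ to the empty set shows that $\Phi(Z)\ge m\kappa\eps/2$. On the other hand, \eqref{up} gives $\Phi(Z)\le C_1\eps e^{\beta\ell}\,\#Z$. Hence $\#Z\gtrsim me^{-\beta\ell}\to\infty$. In particular $u_Z>0$ by Lemma \ref{point}, and
$$I(u_Z)=\tfrac{p-1}{2(p+1)}\int bu_Z^{p+1}\gtrsim\#Z\to\infty.\eqno\square$$

\section{Exponential decay: proof of Theorem \ref{T3}}

In this section $\la<\frac{(n-1)^2}4$ is arbitrary, $I=I_a$ and $h=1-a$. Decreasing $\beta$ if necessary, we assume $\beta_0<\beta<1$. We construct a family of functions with energy at most slightly above $km_0$. We then show that it cannot be deformed down to levels arbitrarily close to $km_0$.

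\subsection{An upper bound on rings of bubbles}

\begin{lemma}\label{upper}
Let $\rho(z_i)=r$ and $\alpha_i\ge0$ for $1\le i\le k$, and put $M=\max_i\U_{z_i}$. With $C$ independent of $k$,
$$I\Big(\sum\alpha_i\,\U_{z_i}\Big)\le\tfrac{p-1}{2(p+1)}\int M^{p+1}+Cke^{-\beta r}\le km_0+Cke^{-\beta r}.$$
\end{lemma}

\begin{proof}
Let $u=\sum\alpha_i\,\U_{z_i}$. Then $Lu\le uM^{p-1}$, so Young's inequality gives
$$\|u\|^2\le\int u^2M^{p-1}\le\tfrac2{p+1}\int au^{p+1}+\tfrac{p-1}{p+1}\int a^{-\frac2{p-1}}M^{p+1}.$$
Now use $a^{-2/(p-1)}\le1+Ce^{-\beta\rho}$, the bound $M^{p+1}\le\sum\U_{z_i}^{p+1}$, and Lemma \ref{two}.
\end{proof}

Since $\beta>\beta_0$, we can fix $\gamma$ with $1-\frac\beta{(p+1)c}<\gamma<\beta$. Put $R=\gamma^{-1}\log k$. Identify $\mathbb S^{n-1}$ with $\R^{n-1}\cup\{\infty\}$ by stereographic projection, so that lines through $0$ are great circles.

Let $Y$ be the manifold of quadruples $\pi=(\Gamma,S,\alpha,r)$, where $\Gamma$ is such a great circle, $S\subset\Gamma$ has $k$ elements, $\alpha:S\to(0,\infty)$, and $r>R$. Its dimension is $(n-2)+2k+1$. Define
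$$\mathbf u(\pi)=\sum_{\xi\in S}\alpha(\xi)\,\U_{(r,\xi)} .$$

\begin{lemma}\label{ring}
Let $0<\vartheta<m_0$ and let $k$ be large. Then $I\circ\mathbf u\le km_0+\vartheta$ on $Y$. For every $\zeta>0$, the set $\{I\circ\mathbf u\ge km_0+\zeta\}$ is compact.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{upper}, since $ke^{-\beta R}=k^{1-\beta/\gamma}\to0$. On the set in question, $r$ is bounded by Lemma \ref{upper}. The amplitudes are bounded too, because $I\circ\mathbf u\to-\infty$ as $\max\alpha\to\infty$. So it suffices to show that the energy is below $km_0$ at the limiting configurations that do not belong to $Y$.

If two points coincide or an amplitude vanishes, at most $k-1$ bubbles remain. The energy is then at most $(k-1)m_0+\vartheta$.

Suppose that the $k$ points are distinct and $r=R$. At least $k/2$ of the gaps of $S$ are at most $4\pi/k$. By \eqref{chord}, at least $k/2$ of the centres $z$ therefore have another centre within distance $2(R-\log k)+C$. For such $z$, the set where $\U_z<M$ contains a unit ball within distance $R-\log k+C$ of $z$. Splitting $\int M^{p+1}$ according to the nearest centre, we find that the energy is at most
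$$km_0-C^{-1}ke^{-(p+1)c(1-\gamma)R}+Cke^{-\beta R}.$$
For large $k$ this is less than $km_0$, by the choice of $\gamma$.
\end{proof}

\subsection{A lower bound on the dual cycle}
For a set $Z$ of $k$ distant points, let $T_Z$ be the $k(n+1)$-dimensional span of the functions $\U_z$ and $\nabla_z\U_z$, $z\in Z$.

\begin{lemma}\label{lower}
There are $\delta,\kappa>0$, independent of $k$, with the following property. Suppose that the $k$ points of $Z$ are far enough, depending on $k$, from each other and from $0$. If $\phi\perp T_Z$ and $\|\phi\|\le\delta$, then
$$I(\sigma_Z+\phi)\ge km_0+\kappa\|\phi\|^2+\kappa\sum_z\int h_+\U_z^{p+1}-C_k\Big(\sum_{z\ne z'}e^{-cd(z,z')}+\sum_ze^{-2c\rho(z)}\Big).$$
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_Z$ and $W=\sum_{z\neq z'}e^{-cd(z,z')}$. We first prove a spectral inequality like \cite[Proposition 7.1]{BGKM2}. Fix $k$, let all the distances tend to infinity, and let $\|\phi\|=1$. The weak limits $\phi_1,\dots,\phi_k$ of $\phi$, recentred at the points of $Z$, satisfy the orthogonality conditions in (F2) and $\sum\|\phi_i\|^2\le1$. Hence
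$$\int a\sigma^{p-1}\phi^2\to\sum_i\int\U^{p-1}\phi_i^2\le\Theta^{-1}.$$
So for distant points $I''(\sigma)(\phi,\phi)\ge\frac12(1-p/\Theta)\|\phi\|^2$ on $T_Z^\perp$. Also $\sigma\le2\,\U(0)$, so the remainder in the second-order Taylor expansion is $O(\|\phi\|^{\min\{3,p+1\}})$, uniformly in $k$. This fixes $\delta$ and $\kappa\le\frac1{2(p+1)}$ such that
$$I(\sigma+\phi)\ge I(\sigma)+\kappa\|\phi\|^2-C\|I'(\sigma)\|_2^2.$$
Next, $I'(\sigma)=\sum h\,\U_z^p-a(\sigma^p-\sum\U_z^p)$. By \eqref{N} and Lemma \ref{two},
$$I(\sigma)\ge km_0+\tfrac1{p+1}\sum\int h\,\U_z^{p+1}-C_kW,\qquad\|I'(\sigma)\|_2^2\le C_k\sum\int h^2\U_z^{2p}+C_kW .$$
As $\rho(z)\to\infty$, $\|h\,\U_z^{p-1}\|_\infty\to0$, so $\int h^2\U_z^{2p}=o(1)\int|h|\,\U_z^{p+1}$. Finally, $h_-$ has compact support, so $\int h_-\U_z^{p+1}\lesssim e^{-2c\rho(z)}$.
\end{proof}

Let $k=2^J$, and fix a unit vector $x_0\in\R^{n-1}$. To each of the $k-1$ words $\omega'\in\{\pm1\}^l$, $0\le l<J$, attach a unit vector $v_{\omega'}\in\R^{n-1}$. These vectors determine $k$ distinct directions
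$$x_\omega=x_0+\sum_{l=1}^J4^{-l}\,\omega_l\,v_{(\omega_1,\dots,\omega_{l-1})},\qquad\omega\in\{\pm1\}^J .$$
The mean of the $x_\omega$ is $x_0$, and the affine map $(v_{\omega'})\mapsto(x_\omega)$ is injective.

For a large number $R_1$, consider all labelled configurations $z_\omega=(\rho_\omega,x_\omega)$ with $\sum e^{-\rho_\omega}=ke^{-R_1}$. The automorphism group of the binary tree has order $2^{k-1}$ and acts freely on them by relabelling. The quotient $\mathcal Z$ is a manifold of dimension $(n-1)(k-1)$. Each of its points defines a set $Z$ of $k$ centres.

For $Z\in\mathcal Z$ we have $R_1-\log k\le\min\rho_\omega\le R_1$. By \eqref{obtuse}, all mutual distances are at least $2R_1-C_k$. In Lemma \ref{lower}, the negative terms are therefore $O_k(e^{-2cR_1})$. The innermost bubble contributes at least $C_k^{-1}\operatorname{ess\,inf}_{R_1\le\rho\le R_1+1}h$. By the hypothesis of Theorem \ref{T3}, there are arbitrarily large $R_1$ for which some $\zeta=\zeta(R_1)>0$ satisfies
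\begin{equation}\label{dual}
I(\sigma_Z+\phi)\ge km_0+2\zeta+\kappa\|\phi\|^2\qquad(Z\in\mathcal Z,\ \phi\perp T_Z,\ \|\phi\|\le\delta).
\end{equation}
We consider only such $R_1$.

\begin{lemma}\label{once}
If $R_1$ is large, there is exactly one pair $(\pi,Z)\in Y\times\mathcal Z$ for which $\phi=\mathbf u(\pi)-\sigma_Z$ satisfies $\|\phi\|<\delta$ and $\phi\perp T_Z$. It is a nondegenerate zero of the projection of $\phi$ onto $T_Z$.
\end{lemma}

\begin{proof}
Consider such pairs as $R_1\to\infty$, with $k$ fixed. The amplitudes are bounded, since $\mathbf u(\pi)$ is bounded in $L^{p+1}$. For $z\in Z$ we have $\langle\mathbf u(\pi),\U_z\rangle=\langle\sigma_Z,\U_z\rangle\ge\|\U\|^2$. So each $z$ is at bounded distance from a centre of $\mathbf u(\pi)$. The points of $Z$ are far apart, so this matches the two sets of centres bijectively, and $r\to\infty$.

Lemma \ref{upper} and \eqref{dual} now give $\|\phi\|\to0$. Hence the amplitudes tend to $1$, and the distances between matched centres tend to $0$. For fixed $Z$, regard the projection of $\phi$ onto $T_Z$ as a function of the amplitudes and centres of $\mathbf u(\pi)$. By the inverse function theorem, it is injective on a neighbourhood of $(1,Z)$ whose size does not depend on $R_1$. It vanishes at $(1,Z)$. Thus $\alpha\equiv1$ and the two sets of centres coincide.

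It follows that $r=\rho_\omega=R_1$, and that all $x_\omega$ lie on the line $\Gamma$. Taking the mean gives $\Gamma=\R x_0$, and then every $v_{\omega'}$ is $\pm x_0$. These $2^{k-1}$ choices form one orbit of the group. So there is exactly one pair.

Let dots denote a variation in the kernel of the linearization at this pair. Then $\dot\alpha=0$, and matched centres have equal velocities. The radial components give $\dot\rho_\omega=\dot r$ and $\sum\dot\rho_\omega=0$, so all of these vanish. Each $\dot x_\omega$ is orthogonal to $x_0$. Hence $\dot x_\omega=(x_\omega\cdot x_0)\dot\Gamma$, where $\dot\Gamma\perp x_0$ is the variation of the direction of the line, and the points of $S$ do not slide along it. Taking the mean gives $\dot\Gamma=0$. So $\dot x_\omega=0$, and every $\dot v_{\omega'}$ vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Suppose that \eqref{eq} has only finitely many positive solutions. By (F3), there is $0<\vartheta<\min\{m_0,\kappa\delta^2\}$ such that no interval $(km_0,km_0+2\vartheta]$ contains a Palais--Smale level. Choose $k=2^J$ as in Lemma \ref{ring}. Then choose $R_1>R$ as in Lemma \ref{once}, and $\zeta<\vartheta$ as in \eqref{dual}.

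The deformation lemma provides a continuous homotopy $\mathbf u_\tau:Y\to H^1$, $0\le\tau\le1$, such that $\mathbf u_0=\mathbf u$, $I\circ\mathbf u_\tau\le I\circ\mathbf u$ and $I\circ\mathbf u_1\le km_0+\zeta$. On the open set of triples $(\tau,\pi,Z)$ with $\|\mathbf u_\tau(\pi)-\sigma_Z\|<\delta$, let $\Psi_\tau(\pi,Z)$ be the projection of $\mathbf u_\tau(\pi)-\sigma_Z$ onto $T_Z$. This is a section of a vector bundle of rank
$$k(n+1)=\dim Y+\dim\mathcal Z .$$

Its zero set is compact. Indeed, at a zero, \eqref{dual} gives
$$km_0+2\zeta+\kappa\|\mathbf u_\tau(\pi)-\sigma_Z\|^2\le I(\mathbf u_\tau(\pi))\le I(\mathbf u(\pi))\le km_0+\vartheta .$$
So the norm stays away from $\delta$, and $\pi$ stays in a compact set by Lemma \ref{ring}. Thus $\mathbf u_\tau(\pi)$ ranges in a compact subset of $H^1$. The centres of $Z$ stay bounded, because $\langle\mathbf u_\tau(\pi),\U_z\rangle\ge\|\U\|^2$ while $\U_z\rightharpoonup0$ as $z\to\infty$.

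The number of zeros modulo $2$, counted after a transverse perturbation, is therefore independent of $\tau$ (see \cite[Chapter 5]{Hi}). It equals $1$ at $\tau=0$, by Lemma \ref{once}. At $\tau=1$ there are no zeros, by \eqref{dual}. This contradiction proves the theorem. \qed

\end{document}
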